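# Elliptic points of Drinfeld modular groups via finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mason and Schweizer's four principal theorems on the elliptic points of $GL_2(A)$, including the free product decomposition of $PGL_2(A)$. Elliptic elements correspond to the matrix roots of one quadratic polynomial. Those above a given vertex of the Bruhat–Tits tree are the roots lying in a finite algebra, and Wedderburn's theorem leaves three possibilities for that algebra. A separate final section answers two questions from their paper.

## 1. Statements and previous work

Let $K$ be a function field of genus $g$ with constant field $k=\mathbb F_q$ of characteristic $p$. Fix a place $\infty$ of degree $\delta$, and let $A$ be the ring of elements integral outside $\infty$. Let $K_\infty$ be the completion, $\mathcal O$ its valuation ring, $\pi$ a uniformizer, and $C_\infty$ a completed algebraic closure.

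The group $G=GL_2(A)$ acts on $\Omega=C_\infty\setminus K_\infty$ and on the Bruhat–Tits tree $\mathcal T$. Write $\lambda:\Omega\to\mathcal T$ for the building map and $\tilde v$ for the image in $G\backslash\mathcal T$ of a vertex $v$. Put $PGL_2(A)=G/k^*$.

An element $\omega\in\Omega$ is *elliptic* if its stabilizer $G_\omega$ contains a nonscalar matrix. The $G$-orbits of elliptic elements are the *elliptic points*, and they form the set $\mathrm{Ell}$.

Put $\ell=\mathbb F_{q^2}\subset C_\infty$ and $\tilde K=\ell K$, and fix $\varepsilon\in\ell\setminus k$. A bar denotes the nontrivial automorphism of $\tilde K/K$.

**Theorem A.** *An element $\omega\in\Omega$ is elliptic if and only if $\omega=(\varepsilon+s)/t$ with $s,t\in A$, $t\ne0$, and $(\varepsilon+s)(\bar\varepsilon+s)=tt'$ for some $t'\in A$.*

In particular, elliptic elements exist exactly when $\delta$ is odd.

**Theorem B.** *Let $\delta$ be odd. A vertex $v$ equals $\lambda(\omega)$ for some elliptic $\omega$ if and only if $q^2-1$ divides $|G_v|$. In that case $G_v\cong GL_2(k)$ if $\bar\omega\in G\omega$, and $G_v=G_\omega\cong\ell^*$ otherwise.*

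**Theorem C.** *Let $\delta$ be odd. There are natural bijections between:*

1. *the vertices $\tilde v$ of $G\backslash\mathcal T$ such that $q^2-1$ divides $|G_v|$;*
2. *the conjugacy classes of cyclic subgroups of $G$ of order $q^2-1$;*
3. *the orbits of $\mathrm{Gal}(\tilde K/K)$ on $\mathrm{Ell}$.*

*Above $\tilde v$ there is one elliptic point if $G_v\cong GL_2(k)$, there are two conjugate ones if $G_v\cong\ell^*$, and there are none otherwise.*

Let $\mathrm{Ell}_2$ be the set of self-conjugate elliptic points, and let $L(u)$ be the $L$-polynomial of $K$.

**Theorem D.** *Let $\delta=1$ and $r=\frac12(|\mathrm{Ell}|-|\mathrm{Ell}_2|)$. Then, for some subgroup $P$,*
$$PGL_2(A)\cong\underbrace{\mathbb Z/(q+1)*\dots*\mathbb Z/(q+1)}_{r}*P .$$
*For fixed $q\ge8$, the number $r$ grows exponentially with $g$. Precisely, if $q\ge8$ and $g\ge1$, then*
$$r\ge\tfrac14(\sqrt q-1)^{2g}>\tfrac14\,3^g,$$
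*unless $q=9$, $g\le3$ and $L(u)=(1+3u)^{2g}$.*

### Previous work

These theorems are due to Mason and Schweizer [MS]. Gekeler [G, pp. 50–51] had earlier determined $G_\omega$, identified $\mathrm{Ell}$ with the kernel of a norm map, and shown that $|\mathrm{Ell}|=L(-1)$.

The simplest proof of A–D that I know of is the one in [MS]. The paper [MS2] classifies the vertex stabilizers by matrix computations, and the later papers [MS3, MS4] quote these two. The proof in [MS] uses:

- an entry-by-entry computation of $G_v$ after diagonalizing over $\tilde K$;
- a Cauchy–Sylow argument, with cases according to the prime factors of $q+1$;
- normal forms for ideals;
- class field theory.

### What is new

The new proof removes all four of these steps. One lemma on finite algebras (Lemma 2) replaces the first two, and Theorems B and C are read off together from a three-row table. Viewing a matrix as a module structure, as Latimer and MacDuffee did [LM], replaces the third. The fourth is unnecessary because an inequality suffices for Theorem D.

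Some ideas are retained. Treating stabilizers as unit groups goes back to Serre [Se, II.2]; see also [MS, Lemma 3.3] and [AC]. Lemma 3 is [MS, Lemma 3.6], reproved here. The use of Bass–Serre theory and the final numerical estimate follow [MS]. No result of [MS] or its companion papers is assumed.

**Sections 2–4 contain the whole proof of A–D.** Section 5 is additional. It proves the surjectivity of the norm without class field theory, and it removes the hypothesis $q\ge8$ from the exponential growth statement.

### Standard facts used

**Trees** [Se, I.5, II.1; GR, 1.5]. The vertices of $\mathcal T$ are the homothety classes of $\mathcal O$-lattices $\Lambda\subset K_\infty^2$. The neighbours of $[\Lambda]$ correspond to the lines in $\Lambda/\pi\Lambda$. The group $G$ acts without inversion, and $\lambda$ is a $G$-equivariant map to the geometric realization of $\mathcal T$. A group acting on a tree without inversion is the fundamental group of the quotient graph of stabilizers (Bass–Serre).

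**Algebra.** A finite ring with a faithful simple module is a matrix ring over a finite field (Wedderburn). A finitely generated torsion-free module $J$ of rank two over a Dedekind domain is free if and only if $\bigwedge^2J$ is free (Steinitz).

**Function fields** [St, Ch. 5; R, Ch. 11]. We have $A\cap\mathcal O=k$ and $A^*=k^*$. Also $L(u)=\prod_{j=1}^{2g}(1-\alpha_ju)$ with $|\alpha_j|=\sqrt q$ (Weil). The curve of $K$ has $N_n=q^n+1-\sum_j\alpha_j^n$ points over $\mathbb F_{q^n}$. The degree-zero class groups of $K$ and $\tilde K$ have orders $L(1)$ and $L(1)L(-1)$. Their $2$-torsion has order at most $4^g$, and at most $2^g$ if $p=2$.

## 2. Proof of Theorem A

Put $f(x)=(x-\varepsilon)(x-\bar\varepsilon)\in k[x]$ and $\tau=\varepsilon+\bar\varepsilon$. Let
$$\mathcal M=\{M\in M_2(A):f(M)=0\}.$$
Since $f$ is irreducible over $K$, these are the matrices with characteristic polynomial $f$, namely
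$$M=\begin{pmatrix}\tau+s&-t'\\ t&-s\end{pmatrix},\qquad s,t,t'\in A,\quad tt'=(\varepsilon+s)(\bar\varepsilon+s)\ne0.$$
Each is a nonscalar element of $G$. The second row shows that its $\varepsilon$-eigenline is spanned by $e_\omega=\binom\omega1$, where $\omega=(\varepsilon+s)/t$. A matrix of $G$ fixes $\omega$ exactly when $e_\omega$ is an eigenvector. This proves the "if" direction.

Conversely, let $\omega\in\Omega$ and let $X\in G_\omega$ be nonscalar, with $Xe_\omega=\mu e_\omega$. Since $1$ and $\omega$ are linearly independent over $K_\infty$,
$$\text{a matrix over }K_\infty\text{ is determined by its value on }e_\omega.\tag{1}$$
Hence $\mu\notin K_\infty$. The eigenvalues of $X$ are therefore conjugate over $K_\infty$, so they have the same absolute value. That value is $1$, because $\det X\in k^*$. Thus $\operatorname{tr}X\in A\cap\mathcal O=k$, and so $\mu\in\ell\setminus k$.

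Write $\varepsilon=a+b\mu$ with $a,b\in k$. Then $M_\omega=a+bX$ satisfies $M_\omega e_\omega=\varepsilon e_\omega$. By (1) we have $f(M_\omega)=0$, so $\omega$ has the stated form. ∎

Put $\bar M=\tau-M$. It is the other root of $f$ in the field $k[M]\cong\ell$.

**Corollary 1.** *For odd $\delta$, the map $\omega\mapsto M_\omega$ is a bijection from the elliptic elements to $\mathcal M$. It satisfies $M_{\gamma\omega}=\gamma M_\omega\gamma^{-1}$ for $\gamma\in G$, and $M_{\bar\omega}=\bar M_\omega$. Moreover $G_\omega=k[M_\omega]^*$.*

*Proof.* By (1), the equation $Me_\omega=\varepsilon e_\omega$ determines each of $M$ and $\omega$ from the other. Every $M\in\mathcal M$ occurs, because $\varepsilon\notin K_\infty$. Applying $\gamma$ or the Galois automorphism to this equation gives the two formulas. Finally, each $X\in G_\omega$ acts on $e_\omega$ by an element of $\ell^*=k[\varepsilon]^*$, so (1) gives $G_\omega=k[M_\omega]^*$. ∎

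## 3. Proof of Theorems B and C

**Lemma 2.** *Let $R$ be a finite unital $k$-subalgebra of $M_2(K)$. Then $R$ is triangularizable over $K$, or $R\cong\ell$, or $R\cong M_2(k)$. In the first case $f$ has no root in $R$, and $q^2-1$ does not divide $|R^*|$.*

*Proof.* The eigenvalues of any $X\in R$ are algebraic over $k$. So its trace, its determinant, and any eigenvalue lying in $K$ all belong to $k$. In particular, $X$ has degree at most $2$ over $k$.

Suppose that $R$ preserves no line of $K^2$. Choose a simple submodule $W$ of the finite module $R\binom10$. Its $K$-span is $R$-stable, hence equals $K^2$, so $W$ is faithful. By Wedderburn, $R\cong M_m(\mathbb F_{q^d})$. This algebra contains the field $\mathbb F_{q^{md}}$, so $md\le2$. As $R\ne k$, it is $\ell$ or $M_2(k)$.

Now suppose that $R$ is triangular. Its diagonal entries lie in $k$, so $f$ has no root in $R$. The diagonal map $R^*\to k^*\times k^*$ has unipotent kernel, so $|R^*|$ divides $p^n(q-1)^2$ for some $n$. But $q^2-1$ is prime to $p$ and larger than $(q-1)^2$. ∎

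From now on $\delta$ is odd.

**Lemma 3.** *Each $M\in\mathcal M$ fixes exactly one point of $\mathcal T$, and that point is a vertex.*

*Proof.* The lattice $\Lambda=\mathcal O^2+M\mathcal O^2$ is stable under the field $k[M]$, so $M$ fixes $[\Lambda]$. Since $f$ has no root in $\mathcal O/\pi=\mathbb F_{q^\delta}$, the matrix $M$ preserves no line in $\Lambda/\pi\Lambda$. It therefore fixes no edge at $[\Lambda]$. The fixed set of an isometry of a tree is connected, so there is no other fixed point. ∎

For a vertex $v=[\Lambda]$, define the $k$-algebra
$$R_v=\{X\in M_2(A):X\Lambda\subseteq\Lambda\}.$$
It is finite, since the entries of its elements lie in $A$ and are bounded at $\infty$. If $\gamma\in G$ and $\gamma\Lambda=c\Lambda$, then $|c|=1$ because $|\det\gamma|=1$. Hence $G_v=R_v^*$.

By equivariance, $M_\omega$ fixes $\lambda(\omega)$. Lemma 3 now shows that $\lambda(\omega)$ is a vertex, and that
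$$\lambda(\omega)=v\iff M_\omega\in R_v .$$
Any element of $G$ carrying one point of $\lambda^{-1}(v)$ to another fixes $v$. So, by Corollary 1:

> *The elliptic points above $\tilde v$ correspond bijectively to the $R_v^*$-conjugacy classes of roots of $f$ in $R_v$.*

Lemma 2 gives the following possibilities.

| $R_v$ | $G_v$ | Roots of $f$ in $R_v$ | Elliptic points above $\tilde v$ |
|---|---|---|---|
| triangularizable | order not divisible by $q^2-1$ | none | none |
| $\ell$ | $k[M_\omega]^*=G_\omega$ | $M_\omega$ and $\bar M_\omega$, not conjugate since $R_v$ is commutative | $G\omega\ne G\bar\omega$ |
| $M_2(k)$ | $GL_2(k)$ | the conjugates of the companion matrix of $f$ | $G\omega=G\bar\omega$ |

The groups in the last two rows have orders $q^2-1$ and $(q^2-1)(q^2-q)$. The table therefore proves Theorem B, the bijection between sets 1 and 3 of Theorem C, and the last assertion of Theorem C.

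Finally, let $C\le G$ be cyclic of order $q^2-1$. Its $k$-span $R$ is a finite commutative algebra with $C\le R^*$. Lemma 2 forces $R\cong\ell$, so $C=R^*$ and $R$ contains exactly two roots of $f$. Hence $\{M,\bar M\}\mapsto k[M]^*$ is a $G$-equivariant bijection from such pairs of roots to the cyclic subgroups of order $q^2-1$. Passing to $G$-orbits gives the bijection between sets 3 and 2. ∎

## 4. Proof of Theorem D

### The decomposition

Let $\delta=1$. By the table, exactly $r$ vertices $\tilde v$ have $R_v\cong\ell$. For such a vertex, $G_v/k^*$ is cyclic of order $q+1$.

Each nonscalar $X\in G_v$ generates the algebra $R_v$. If $X$ fixed a neighbour $w$, then $R_v\subseteq R_w$, contrary to Lemma 3. So $G_v/k^*$ acts freely, hence transitively, on the $q+1$ edges at $v$. In the graph of groups for $PGL_2(A)$, the vertex $\tilde v$ is therefore a leaf whose edge has trivial group.

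No two of these $r$ leaves are adjacent, because the quotient graph is connected and also contains the image of $[\mathcal O^2]$, whose algebra is $M_2(k)$. By Bass–Serre, the group of each leaf splits off as a free factor. The remaining factor $P$ is the fundamental group of the graph of groups with these leaves removed.

### The count

This step works for any odd $\delta$. The ring $\tilde A=A[\varepsilon]\cong A[x]/(f)$ is the integral closure of $A$ in $\tilde K$, since the discriminant of $f$ is a unit. Let $N$ be the ideal norm, and put
$$H=\ker\bigl(N:\mathrm{Cl}(\tilde A)\to\mathrm{Cl}(A)\bigr).$$

**Lemma 4.** *There is a bijection $\mathrm{Ell}\to H$ taking $\mathrm{Ell}_2$ onto the $2$-torsion subgroup $H[2]$.*

*Proof.* An element of $\mathcal M$ is the same thing as an $\tilde A$-module structure on the $A$-module $A^2$. Two such modules are isomorphic exactly when the matrices are $G$-conjugate. Each lies in the one-dimensional $\tilde K$-space $K^2$, so it is isomorphic to a fractional ideal. Thus $\mathrm{Ell}$ corresponds to the classes of fractional $\tilde A$-ideals $J$ that are free over $A$.

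We have $\bigwedge_A^2J=N(J)\bigwedge_A^2\tilde A\cong N(J)$. Indeed, after localizing at a prime of $A$ we can write $J=x\tilde A$, and multiplication by $x$ has determinant $N(x)$. By Steinitz, $J$ is free exactly when $[J]\in H$.

Replacing $M$ by $\bar M$ replaces $J$ by $\bar J$. On $H$ this is inversion, because $J\bar J=N(J)\tilde A$. ∎

Consequently $2r=|H|-|H[2]|$. A proper subgroup has index at least $2$, so
$$H\ne H[2]\ \Longrightarrow\ r\ge|H|/4.\tag{2}$$

### The growth

For $\delta=1$, the groups $\mathrm{Cl}(A)$ and $\mathrm{Cl}(\tilde A)$ are the degree-zero class groups. Hence
$$|H|\ \ge\ \frac{|\mathrm{Cl}(\tilde A)|}{|\mathrm{Cl}(A)|}=L(-1)=\prod_j|1+\alpha_j|\ \ge\ (\sqrt q-1)^{2g}.\tag{3}$$

Let $g\ge1$. The right side exceeds $4^g$ if $q>9$, and exceeds $2^g$ if $q=8$. In both cases $H\ne H[2]$.

If $q=9$ and $H=H[2]$, then (3) forces every $\alpha_j=-3$. Then $10+6g=N_1\le N_2=82-18g$, so $g\le3$. This is the stated exception.

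In all other cases with $q\ge8$, (2) and (3) give the required bound. ∎

**Remark.** The maximality assertion of [MS, Theorem 4.5] also follows. A cyclic free factor $C$ of $PGL_2(A)$ of order $q+1$ fixes a vertex $v$. A nontrivial finite free factor is a maximal finite subgroup, so $C=G_v/k^*$. Thus $|G_v|=q^2-1$, and $\tilde v$ is one of the $r$ leaves.

## 5. Two complements

Nothing in this section is needed for Theorems A–D. We continue to assume that $\delta$ is odd.

### The norm is surjective

In the proof of [MS, Theorem 2.4], the authors ask whether the following surjectivity can be proved without class field theory. Riemann–Roch suffices.

**Proposition 5.** *The map $N:\mathrm{Cl}(\tilde A)\to\mathrm{Cl}(A)$ is surjective. Hence $|\mathrm{Ell}|=L(-1)$.*

*Proof.* For an effective divisor $D$ of $K$, the number of effective divisors of $\tilde K$ with norm $D$ is $\sum_{0\le D'\le D}(-1)^{\deg D'}$. By multiplicativity it suffices to check this for $D=m\mathfrak p$. If $\deg\mathfrak p$ is even, then $\mathfrak p$ splits and both numbers are $m+1$. Otherwise $\mathfrak p$ is inert, and both numbers are $1$ for even $m$ and $0$ for odd $m$.

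Let $n(a)$ be the number of effective divisors in a divisor class $a$ of $K$. The number of effective divisors of $\tilde K$ whose norm lies in the class $c$ is then
$$S(c)=\sum_{a+b=c}(-1)^{\deg a}\,n(a)\,n(b).$$

Suppose $\deg c>4g-4$, and group the terms by $\deg a$. In each group, one of $a,b$ has degree greater than $2g-2$, so its factor is constant by Riemann–Roch. The other runs through all classes of its degree. Thus $S(c)$ depends only on $\deg c$.

For $c$ of degree zero and $j$ large, we obtain $S(c+2j\infty)=S(2j\infty)>0$. So the image of $N$ contains $\mathrm{Cl}^0(K)$, a subgroup of odd index $\delta$ in $\mathrm{Cl}(A)$. It also contains all squares, since $N(I\tilde A)=I^2$. Hence $N$ is surjective.

Finally, $|\mathrm{Cl}(A)|=\delta L(1)$ and $|\mathrm{Cl}(\tilde A)|=\delta L(1)L(-1)$, so Lemma 4 gives the count. ∎

### Exponential growth for every $q$

**Proposition 6.**

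(a) *There is an absolute constant $g_0$ such that $\mathrm{Ell}\ne\mathrm{Ell}_2$ whenever $g\ge g_0$.*

(b) *For fixed $q$,*
$$\liminf_{g\to\infty}\frac{\log L(-1)}g\ \ge\ \log q-\frac1{\sqrt q+1}\ >\ 0.$$

By (2) and (3), it follows that $r$ grows exponentially with $g$ for every $q$. There are finitely many function fields of each genus over $\mathbb F_q$, so (a) also settles the finiteness question in [MS, Remark 2.10].

Part (a) uses places of small degree, as in work on class group exponents [MM, KK]. Part (b) uses the positivity argument of Drinfeld and Vlăduţ [DV].

*Proof of (a).* Suppose $H=H[2]$. For each place $\mathfrak P\ne\bar{\mathfrak P}$ of $\tilde K$, the class of $\bar{\mathfrak P}\mathfrak P^{-1}$ lies in $H$. So there is a function $x_{\mathfrak P}$ with divisor $2\bar{\mathfrak P}-2\mathfrak P$. (Its order above $\infty$ is zero by degree.)

Let $d$ be the least even integer with $2^d\ge g^2$. The field $K$ has more than $(q^n-(2+7g)q^{n/2})/n$ places of degree $n$ [St, Corollary 5.2.10]. For large $g$, it therefore has more than $2g+4d$ places of each of the degrees $2d$ and $2d+2$. These split in $\tilde K$ into places of degrees $d$ and $d+1$, respectively.

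Choose such a place $\mathfrak P$ of degree $d$, and write $x_{\mathfrak P}=z^{p^e}$ with $\tilde K/\ell(z)$ separable. The degree of this extension divides $2d$. By the Hurwitz formula, fewer than $2g+4d$ places ramify in it. So we can choose an unramified place $\mathfrak Q\ne\bar{\mathfrak Q}$ of degree $d+1$.

Put $F=\ell(z,x_{\mathfrak Q})$. The place $\mathfrak Q$ is unramified over $F$. Being the only pole of $x_{\mathfrak Q}$, it is also the only place above its restriction to $F$. Hence $[\tilde K:F]$ equals its residue degree over $F$, which divides $d+1$. But $[\tilde K:F]$ also divides $2d$, and $d$ is even. Thus $F=\tilde K$.

Riemann's inequality [St, Corollary 3.11.4] now gives
$$g\le([\tilde K:\ell(z)]-1)([\tilde K:\ell(x_{\mathfrak Q})]-1)<4d^2=O(\log^2g),$$
which bounds $g$ independently of $q$. ∎

*Proof of (b).* Put $w=q^{-1/2}$, $z_j=w\alpha_j$ and $a_n=-g^{-1}\sum_jz_j^n$. Then $|z_j|=1$, $|a_n|\le2$, and $N_n=q^n+1+gq^{n/2}a_n$. From $|1+\alpha_j|=\sqrt q\,|1+wz_j|$ we get
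$$\frac{\log L(-1)}g=\log q+\sum_{n\ge1}(-1)^n\frac{a_nw^n}n .\tag{4}$$
For $0<\rho<1$, summing $\operatorname{Re}\frac{1+\rho z_j}{1-\rho z_j}\ge0$ over $j$ gives $\sum_na_n\rho^n\le1$.

Given a sequence of fields with $g\to\infty$, pass to a subsequence on which every $a_n$ converges, say to $b_n$. The inequalities $N_n\ge0$ and $N_2\ge N_1$ give $b_n\ge0$ and $b_2\ge wb_1$. Taking the limit and then letting $\rho\to1$ gives $\sum_nb_n\le1$. Therefore
$$\sum_{n\text{ odd}}\frac{b_nw^n}n\le\frac w{1+w}(b_1+b_2)+\frac w3\sum_{n\ge3}b_n\le\frac w{1+w}=\frac1{\sqrt q+1}.$$
Dominated convergence in (4) gives the claimed bound. It is positive because $1/(\sqrt q+1)<\frac12<\log2$. ∎
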